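\documentclass[10pt,twoside]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\LL{{\mathbb L}}
\def\Ld{{\mathbb L}^d}
\def\GG{{\mathbb G}}
\def\La{\Lambda}
\def\De{\Delta}
\def\om{\omega}
\def\s{\sigma}
\def\l{\lambda}
\def\al{\alpha}
\def\g{\gamma}
\def\eps{\epsilon}
\def\pd{\partial}
\def\oo{\infty}
\def\lra{\leftrightarrow}
\def\sm{\setminus}
\def\bzero{{\mathbf 0}}
\def\bone{{\mathbf 1}}
\def\bS{{\mathbf S}}
\def\bP{{\mathbf P}}
\def\bM{{\mathbf M}}
\def\lest{\le_{\mathrm{st}}}
\def\pc{p_{\mathrm c}}
\def\vc{v_{\mathrm c}}
\def\rk{\operatorname{rk}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{The range of monotonicity of the\\ diluted-random-cluster model}
\author{Claude}
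\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The diluted-random-cluster model of Graham and Grimmett has parameters $a$,
$p$, $q$, and its infinite-volume limits were constructed by them for
$q\in[1,2]$. Let $a,p\in(0,1)$, $q\ge1$, and $r=\sqrt{1-p}$. We prove that the
free limit exists on every graph if and only if $q\le 1+1/r$, and that the wired
limit exists on every graph if and only if $q\le 2+2/r$. The second range
contains $[1,4]$, and is reached by giving random signs to the clusters. For
integers $q\ge2$, it is also the exact range in which the Blume--Capel--Potts
model has a unique Gibbs measure precisely when there is no percolation. On
$\ZZ^d$, the wired theory extends to every $q$ under an explicit bound on the
dilution, and it fails for large $q$ in the absence of such a bound.
\medskip

\noindent
{\bf Keywords} Blume--Capel model, Potts model, random-cluster model, FKG
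inequality, fuzzy Potts model, staggered phase.
\medskip

\noindent
{\bf Mathematics Subject Classification} 82B20, 60K35.
\end{abstract}

\section{Introduction}
The Blume--Capel--Potts (BCP) model is a Potts model with vacancies. On a finite
graph with vertex set $V$, its configurations are the vectors
$\s\in\{0,1,\dots,q\}^V$, the state $0$ denoting a vacancy. The probability of
$\s$ is proportional to $e^{-\mathcal H(\s)}$, where
\be\label{ham}
\mathcal H(\s)=-K\sum_{\langle x,y\rangle}1_{\{\s_x\s_y\ne0\}}
\bigl(2\cdot1_{\{\s_x=\s_y\}}-1\bigr)+\De\sum_{x\in V}1_{\{\s_x\ne0\}}.
\ee
Here $K>0$, $\De\in\RR$, and the first sum is over the edges. The case $q=2$ is
the spin-one ferromagnet proposed in 1966 by Blume \cite{Blume} and Capel
\cite{Capel}.

Graham and Grimmett \cite{GG} introduced the model for general $q$, together with
a graphical representation called the diluted-random-cluster (DRC) model. The
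latter has parameters $a=1/(1+e^{\De})$, $p=1-e^{-2K}$, and a real cluster weight
$q$. They proved that its vertex marginal is monotonic when $q\in[1,2]$, and
from this they obtained comparison inequalities, the free and wired limits on
$\ZZ^d$, and part of the phase diagram; see \cite[Theorems 5.3, 5.4, 7.2,
7.3]{GG}. They observed also that monotonicity fails for some $p$ when $q>2$.
The reason is that two adjacent occupied vertices with independent colours then
repel one another at high temperature. Thus the three- and four-state models,
among others, were left without a theory of boundary conditions.

Our purpose is to find how far such a theory extends. Write
$r=\sqrt{1-p}=e^{-K}$. There turn out to be two thresholds,
\[
q=1+\frac1r\qquad\text{and}\qquad q=2+\frac2r.
\]
Up to the first, the vertex marginal is monotonic, and both limits exist. Between
the two, the vertex marginal is not monotonic and the free limit need not exist.
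The model nevertheless becomes monotonic when each cluster is given a random
sign, and this yields the wired limit and a percolation criterion for uniqueness.
Beyond the second threshold, these last two conclusions are false on a suitable
periodic graph. Both thresholds are exact for every pair $(a,p)$; see Theorem
\ref{main}. On the lattice $\ZZ^d$, the signed model is monotonic in a larger
range, which we determine exactly. This range includes all $q\ge2$ when
$\De\le-(2d-2)K$. We show also that, on $\ZZ^d$, the theory cannot be extended to
all values of $a$, $p$, $q$.

We mention some earlier work. The DRC model with $q=2$ was used by Gunaratnam,
Krachun, and Panagiotis \cite{GKP} to prove that the Blume--Capel model has both
continuous and discontinuous transitions. It has been extended to other real
spins in \cite{GKPPS,MP}. These papers concern cluster weight $2$, and we know of
no earlier extension of the above theorems of \cite{GG} to the three- and
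four-state models. A related representation of the Potts lattice gas is studied
in \cite{Alex}.

The device of giving signs to clusters comes from the fuzzy Potts model, whose
FKG property is due to Chayes \cite{Chayes} and H\"aggstr\"om \cite{Hagg}; see
also \cite{KW}. Our Theorem \ref{signed} reduces to the symmetric case of that
property in the limit $a\uparrow1$, and, when $q=2$, to the classical FKG
inequality for spin-one ferromagnets \cite{LM}. Staggered phases caused by a large
number of colours were found by Runnels and Lebowitz \cite{RL} and, for diluted
Potts models, by Chayes, Koteck\'y, and Shlosman \cite{CKS}. Our counterexamples
exploit this phenomenon. They use Dobrushin's shift \cite{Dob}, and pendant graphs
in the manner of Brightwell, H\"aggstr\"om, and Winkler \cite{BHW}.

The measures are defined, and the main theorem is stated, in Section
\ref{sec:def}. Stochastic orderings are proved for the vertex-measure in Section
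\ref{sec:vertex}, and for the signed measure in Section \ref{sec:signed}.
Infinite-volume limits are the subject of Section \ref{sec:inf}, and the
counterexamples are in Section \ref{sec:stag}. Section \ref{sec:phase} contains
consequences for the phase diagram, and the questions that we leave unanswered.

\section{Notation}
Unless described as finite, a graph $\GG$ is infinite, connected, locally finite,
and simple. The degree of $x$ is $\deg_x$, and $\delta=\sup_x\deg_x\le\oo$. A
graph is \emph{periodic} if $\ZZ^d$ acts freely on it by automorphisms, with
finitely many orbits, for some $d\ge2$. We write $\Ld$ for the hypercubic lattice
with $d\ge2$, and $e_1$ for its first unit vector.

A \emph{region} $\La=(V,E)$ consists of a finite non-empty set $V$ of vertices and
the set $E$ of edges with an endvertex in $V$. Its boundary $\pd\La$ is the set of
vertices outside $V$ with a neighbour in $V$. A limit as $\La\uparrow\GG$ is said
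to exist if it exists, with the same value, along every increasing sequence of
regions that exhausts $\GG$. Limits of measures are weak limits.

A \emph{pattern} $\bS=(S,\rho)$ is a set $S\subseteq V\cup\pd\La$ together with a
partition $\rho$ of $S\cap\pd\La$. We write $\bS\le\bS'$ if $S\subseteq S'$ and
each block of $\rho$ lies within a block of $\rho'$. Let $E(S)$ be the set of edges
of $E$ with both endvertices in $S$. For $\om\in\{0,1\}^{E(S)}$, let $|\om|$ be the
number of open edges, and $k(\om)$ the number of open clusters of $S$ when each
block of $\rho$ is identified to a point.

Throughout, $a,p\in(0,1)$ and
\[
r=\sqrt{1-p},\qquad v=\frac p{1-p}=r^{-2}-1,\qquad z=\frac a{1-a}.
\]
For $Q>0$, the random-cluster measure $\mu_{\bS,Q}$ gives $\om$ a probability
proportional to $v^{|\om|}Q^{k(\om)}$, and $Z_Q(\bS)$ is the sum of these weights.
We regard edges outside $E(S)$ as closed. If $Q\ge1$, then $\mu_{\bS,Q}$ is
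positively associated, is stochastically non-decreasing in $\bS$ and in $p$, and
lies stochastically between the product measures on $E(S)$ with densities
$v/(v+Q)$ and $v/(v+1)$. See \cite[Chapters 3, 4]{G-RC}.

\section{The BCP and DRC measures}\label{sec:def}
A \emph{boundary condition} on $\La$ is a pattern $\l=(B,\rho)$ with
$B\subseteq\pd\La$. The least is the \emph{free} condition $\bzero$, with
$B=\varnothing$. The greatest is the \emph{wired} condition $\bone$, in which
$B=\pd\La$ forms a single block.

Given $\psi\in\{0,1\}^V$, let $V_\psi=\{x\in V:\psi_x=1\}$ and
$E_\psi=E(V_\psi\cup B)$. The vertices of $V_\psi\cup B$ are called open. The DRC
measure is given by
\be\label{drc}
\phi^\l_\La(\psi,\om)\propto z^{|V_\psi|}\,r^{|E_\psi|}\,v^{|\om|}\,q^{k(\om)},
\qquad \psi\in\{0,1\}^V,\ \om\in\{0,1\}^{E_\psi},
\ee
where clusters are counted in the pattern $(V_\psi\cup B,\rho)$. On boxes of $\Ld$,
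this agrees with the definition in \cite[Section 4]{GG}. The law $\Phi^\l_\La$ of
$\psi$ is the \emph{vertex-measure}. Given $\psi$, the law of $\om$ is the
random-cluster measure of $(V_\psi\cup B,\rho)$ with weight $q$. The following
Markov property is immediate from \eqref{drc}. If $\La\subseteq\La'$, then,
conditional on all vertices and edges not in $\La$, the measure $\phi^{\l'}_{\La'}$
is $\phi^\l_\La$ for an induced boundary condition $\l$.

We write $x\lra A$ if a path of open edges joins $x$ to the set $A$, and
\[
\theta_\La(x)=\phi^\bone_\La(x\lra\pd\La).
\]
There is \emph{no percolation} if $\theta_\La(x)\to0$ as $\La\uparrow\GG$, for
every $x$.

Let $q$ be an integer, and let $z=e^{-\De}$, $r=e^{-K}$. For
$\tau\in\{0,1,\dots,q\}^{\pd\La}$, let $\pi^\tau_\La$ be the BCP measure
\eqref{ham} on $\La$ with boundary spins $\tau$. The coupling of
\cite[Theorem 3.7]{GG}, conditioned on the boundary spins, reads as follows. Let
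$\l(\tau)$ be the boundary condition in which $\{x:\tau_x\ne0\}$ forms a single
block. Let $D_\tau$ be the event that no path of open edges joins two boundary
vertices with different spins. Sample $(\psi,\om)$ from
$\phi^{\l(\tau)}_\La(\,\cdot\mid D_\tau)$. Give spin $0$ to the closed vertices,
give to each vertex joined to the boundary the spin that it finds there, and give
independent uniform spins in $\{1,\dots,q\}$ to the other clusters. The result has
law $\pi^\tau_\La$. When $\tau$ is constant with value $c$, we write $\pi^c_\La$.

\begin{thm}\label{main}
Let $a,p\in(0,1)$ and $q\in[1,\oo)$.
\begin{itemize}
\item[\rm(a)] The free limit $\lim_{\La\uparrow\GG}\phi^\bzero_\La$ exists for every
graph $\GG$ if and only if $q\le1+1/r$.
\item[\rm(b)] The wired limit $\lim_{\La\uparrow\GG}\phi^\bone_\La$ exists for every
graph $\GG$ if and only if $q\le2+2/r$.
\item[\rm(c)] Let $q\ge2$ be an integer. If $q\le2+2/r$ then, on every graph, the
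BCP model has a unique Gibbs measure if and only if there is no percolation. If
$q>2+2/r$, there is a periodic graph with no percolation and more than one Gibbs
measure.
\end{itemize}
\end{thm}

The proof is completed at the end of Section \ref{sec:stag}.

\section{Stochastic orderings of vertex-measures}\label{sec:vertex}
Let $I$ and $T\subset\RR$ be finite. A strictly positive probability measure on
$T^I$ is \emph{monotonic} if the conditional law of each coordinate is
stochastically non-decreasing in the other coordinates. We use two standard facts,
for which see \cite[Theorems 4.8, 4.11]{GHM}. The first is Holley's theorem. Let
$\mu$, $\mu'$ be strictly positive, and suppose, for all $i\in I$ and
$\eta\le\eta'$, that the $\mu$-law of coordinate $i$ given $\eta$ off $i$ is
stochastically dominated by its $\mu'$-law given $\eta'$ off $i$. Then
$\mu\lest\mu'$. The second is that monotonic measures are positively associated.
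When $T=\{0,1\}$, monotonicity is equivalent to the FKG lattice condition.

\begin{thm}\label{vertex}
{\rm(a)} In the range $1\le q\le1+1/r$, the measure $\Phi^\l_\La$ is monotonic, and
$\phi^\l_\La$ is positively associated and is stochastically non-decreasing in $\l$,
$a$, and $p$.

\noindent
{\rm(b)} If $0<q<1$ or $q>1+1/r$, then $\Phi^\bzero_\La$ is not monotonic for any
region $\La$ of $\Ld$ that contains a plaquette.
\end{thm}

Part (a) is a modest refinement of \cite[Section 5]{GG}, where the restriction
$q\le2$ enters through an inequality that is in fact valid for $q\le1+1/r$. We
give a different proof, based on a lemma that is needed again in the next section.
For $Q>0$ and $n\ge0$, let
\[
f_Q(n)=\frac{r^{-n}+(Q-1)r^n}{Q}.
\]
Then $f_Q(0)=1$, and by direct calculation,
\begin{align}
f_Q(m+n)-f_Q(m)f_Q(n)&=\frac{Q-1}{Q^2}(r^{-m}-r^m)(r^{-n}-r^n),\label{super}\\
f_Q(1)-1&=\frac{(1-r)\bigl(1-(Q-1)r\bigr)}{Qr}.\label{fone}
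\end{align}
Let $Y_Q(\bS)=r^{|E(S)|}Z_Q(\bS)$. For $x\in V\sm S$, let $\bS+x$ be obtained by
adding $x$ to $S$, and let
\[
R_Q(x,\bS)=\frac{Y_Q(\bS+x)}{Q\,Y_Q(\bS)}.
\]

\begin{lem}\label{ratio}
For $Q>0$ and $x\in V\sm S$,
\be\label{Rformula}
R_Q(x,\bS)=\mu_{\bS,Q}\Bigl(\prod_C f_Q(n_C)\Bigr),
\ee
where the product is over the open clusters, and $n_C$ is the number of neighbours
of $x$ in $C$. If $Q\ge1$, the following hold.
\begin{itemize}
\item[\rm(i)] If $x$ has $n$ neighbours in $S$, then $r^n\le R_Q(x,\bS)\le r^{-n}$.
\item[\rm(ii)] If $\bS\le\bS'$, $x\notin S'$, and $x$ has $j$ neighbours in $S'\sm S$,
then $R_Q(x,\bS')\ge f_Q(1)^jR_Q(x,\bS)$.
\end{itemize}
\end{lem}

\begin{proof}
Fix $\om$ on $E(S)$, and sum over the states of the edges from $x$ to $S$. The new
vertex contributes a factor $Q$. A cluster $C$ is either not joined to $x$, with
weight $1$, or joined to it, with weight $((1+v)^{n_C}-1)/Q$. The sum of these two
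weights, multiplied by $r^{n_C}$, equals $f_Q(n_C)$. This proves \eqref{Rformula}.

Let $Q\ge1$. Part (i) holds since $r^n\le f_Q(n)\le r^{-n}$. For (ii), couple
$\mu_{\bS,Q}$ and $\mu_{\bS',Q}$ so that $\om\le\om'$. The partition induced by
$\om'$ on the neighbours of $x$ is obtained from that induced by $\om$ by adding
$j$ singletons and then merging blocks. The singletons multiply the product in
\eqref{Rformula} by $f_Q(1)^j$. By \eqref{super}, merging does not decrease it.
\end{proof}

A similar use of merging appears in \cite{G-Potts}.

\begin{proof}[Proof of Theorem \ref{vertex}]
Given the states of the other vertices, the odds that $x$ is open are
\be\label{odds}
qz\,R_q(x,\bS),
\ee
where $\bS$ is the pattern of the other open vertices.

(a) By \eqref{fone}, $f_q(1)\ge1$. Hence \eqref{odds} is non-decreasing in $\bS$, by
Lemma \ref{ratio}(ii), and it is clearly increasing in $a$. Since $r^{-2n}\ge q-1$
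for $n\ge1$, each $f_q(n)$ is non-decreasing in $p$. The product in
\eqref{Rformula} is non-decreasing in $\om$, so \eqref{odds} is non-decreasing in
$p$ also. Thus $\Phi^\l_\La$ is monotonic and, by Holley's theorem, non-decreasing
in $\l$, $a$, $p$. The conditional law of $\om$ given $\psi$ is positively
associated, and is non-decreasing in $\psi$, $\l$, $p$. The claims about
$\phi^\l_\La$ follow by conditioning on $\psi$.

(b) If $q>1+1/r$, start with all vertices closed, and open one neighbour of $x$.
This multiplies \eqref{odds} by $f_q(1)<1$. If $q<1$, consider a plaquette with a
corner at $x$, and start with only the two corners adjacent to $x$ open. Then
$R_q=f_q(1)^2$. Opening the fourth corner changes this to a strict convex
combination of $f_q(1)^2$ and $f_q(2)$, which is smaller by \eqref{super}.
\end{proof}

\section{Stochastic orderings of signed measures}\label{sec:signed}
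Let $Q=q/2$. A \emph{signed configuration} on $\La$ is a pair $(\psi,\om)$ together
with a sign $\pm1$ for each open cluster. We record it as a vector
$X\in\{-1,0,1\}^{V\cup E}$, in which a closed vertex or edge has value $0$ and an
open one has the sign of its cluster. These vectors are ordered coordinatewise.

A \emph{signed boundary condition} is a pair $\xi=(\l_+,\l_-)$ of boundary conditions
with disjoint vertex sets, whose vertices carry the signs $+1$ and $-1$
respectively. We write $\xi\le\xi'$ if $\l_+\le\l_+'$ and $\l_-\ge\l_-'$. The greatest
such condition is $(\bone,\bzero)$, denoted by $+$. The \emph{signed measure} is
\be\label{nu}
\nu^\xi_\La(X)\propto z^{|V_\psi|}\,r^{|E_\psi|}\,v^{|\om|}\,Q^{k(\om)},
\ee
on signed configurations that agree with the signs of $\xi$. It has the same
Markov property as the DRC measure. Let $\Sigma^\xi_\La$ be the law of the vertex
signs $s=(X_x:x\in V)$.

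Since $q^k=2^kQ^k$, the signed and unsigned measures are related as follows.
\begin{itemize}
\item[(S1)] Suppose $\l$ has at most one block. Then $\nu^{(\l,\bzero)}_\La$ is obtained
from $\phi^\l_\La$ by giving the sign $+1$ to the boundary cluster, and independent
fair signs to the other clusters.
\item[(S2)] For any $\l$, giving independent fair signs to all clusters of
$\phi^\l_\La$ produces a mixture of the measures $\nu^\xi_\La$.
\end{itemize}
The condition that we need is
\be\label{W}
q\ge2\qquad\text{and}\qquad (q-2)r\le 2+qz(1+r)r^{\delta-1},
\ee
with the convention that $r^\oo=0$. It holds on every graph when
$2\le q\le2+2/r$. On a graph of bounded degree, it holds for all $q\ge2$ when
$z\ge r^{2-\delta}$, that is, when $\De\le-(\delta-2)K$.

\begin{thm}\label{signed}
{\rm(a)} If \eqref{W} holds, then $\Sigma^\xi_\La$ is monotonic, and $\nu^\xi_\La$ is
positively associated and is stochastically non-decreasing in $\xi$.

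\noindent
{\rm(b)} On $\Ld$, the measures $\Sigma^\xi_\La$ are monotonic for all $\La$ and $\xi$
if and only if \eqref{W} holds with $\delta=2d$.
\end{thm}

\begin{proof}
(a) Let $\bP=(P,\rho_+)$ and $\bM=(M,\rho_-)$ be the patterns of positive and negative
vertices, including those of the boundary. Let $e(P,M)$ be the number of edges of
$E$ between $P$ and $M$. These edges are necessarily closed. On summing \eqref{nu}
over $\om$,
\[
\Sigma^\xi_\La(s)\propto z^{|V_\psi|}\,r^{e(P,M)}\,Y_Q(\bP)\,Y_Q(\bM).
\]
Fix $x\in V$ and the signs of the other vertices, and omit $x$ from $\bP$ and $\bM$.
Let $x$ have $n_+$ positive and $n_-$ negative neighbours. The conditional
probabilities that $s_x=-1,0,+1$ are proportional to $w_-$, $1$, $w_+$, where
\be\label{wpm}
w_+=Qz\,r^{n_-}R_Q(x,\bP),\qquad w_-=Qz\,r^{n_+}R_Q(x,\bM).
\ee
We claim that this law is stochastically non-decreasing in $\bP$ and non-increasing
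in $\bM$. By symmetry it suffices to treat $\bP$, and we may enlarge $\bP$ in steps
that each add at most one vertex, previously of sign $0$. Let $w'_\pm$ be the
weights after such a step. We must show that
\be\label{need}
\frac{w_+'}{1+w_-'}\ge\frac{w_+}{1+w_-},\qquad
\frac{w_-'}{1+w_+'}\le\frac{w_-}{1+w_+}.
\ee

If no neighbour of $x$ is added, then $w_-'=w_-$, and $w_+'\ge w_+$ by Lemma
\ref{ratio}(ii). In this case \eqref{need} is clear.

Suppose a neighbour is added, and write $f=f_Q(1)$. Then $w_-'=rw_-$ and
$w_+'\ge fw_+$. The second inequality of \eqref{need} holds because
$r\le\min\{1,f\}$. The first holds if $f(1+w_-)\ge1+rw_-$, that is, if
$(f-r)w_-\ge1-f$. By \eqref{fone} and the identity $f-r=(1-r^2)/(Qr)$, this is
equivalent to
\be\label{key}
(1+r)w_-\ge(Q-1)r-1.
\ee
The added vertex had sign $0$, so $n_++n_-\le\delta-1$. Lemma \ref{ratio}(i) now gives
$w_-\ge Qzr^{\delta-1}$, and \eqref{key} follows from \eqref{W}. The claim is proved.

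It follows that $\Sigma^\xi_\La$ is monotonic, and therefore positively associated. By
Holley's theorem, it is non-decreasing in $\xi$. Given $s$, the sets of open
positive and open negative edges are independent, with laws $\mu_{\bP,Q}$ and
$\mu_{\bM,Q}$. The vector $X$ is increasing in the first set and decreasing in the
second. Since $Q\ge1$, its conditional law is positively associated, and is
non-decreasing in $(s,\xi)$. The claims about $\nu^\xi_\La$ follow by conditioning
on $s$.

(b) Only necessity remains. Take a large box, with all boundary vertices closed. If
$Q<1$, use the plaquette example in the proof of Theorem \ref{vertex}(b), with
positive vertices. It decreases $w_+$ and leaves $w_-$ unchanged.

If $Q\ge1$, let $2d-1$ neighbours of $x$ be positive and all other vertices closed,
and then make the last neighbour positive. No two neighbours of $x$ are adjacent.
Therefore $w_+'=fw_+$, $w_-'=rw_-$, and $w_-=Qzr^{2d-1}$. The first inequality of
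\eqref{need} is then equivalent to \eqref{key}, and hence to \eqref{W}.
\end{proof}

\section{Infinite-volume measures}\label{sec:inf}
The theorems of this section hold on any graph $\GG$. Their proofs follow the three
statements.

\begin{thm}\label{inf1}
If $1\le q\le1+1/r$, the limits $\phi^b=\lim_{\La\uparrow\GG}\phi^b_\La$ exist for
$b=\bzero,\bone$. In this range they are stochastically non-decreasing in $a$ and $p$.
\end{thm}

\begin{thm}\label{inf2}
Assume \eqref{W}.
\begin{itemize}
\item[\rm(a)] The limit $\phi^\bone=\lim_{\La\uparrow\GG}\phi^\bone_\La$ exists, and is
automorphism-invariant and tail-trivial.
\item[\rm(b)] As $\La\uparrow\GG$, $\theta_\La(x)$ decreases to
$\theta(x):=\phi^\bone(x\lra\oo)$.
\item[\rm(c)] Let $U\subseteq V$, and let the event $A$ depend only on the vertices of
$U$ and the edges incident to them. For every boundary condition $\l$,
\be\label{mix}
\bigl|\phi^\l_\La(A)-\phi^\bone_\La(A)\bigr|\le\sum_{x\in U}(1+\deg_x)\,\theta_\La(x).
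\ee
In particular, if there is no percolation, then $\phi^\l_\La\to\phi^\bone$ for every
choice of boundary conditions.
\end{itemize}
\end{thm}

\begin{thm}\label{inf3}
Assume \eqref{W}, and let $q$ be an integer. The limit
$\pi^c=\lim_{\La\uparrow\GG}\pi^c_\La$ exists for $c=1,\dots,q$. It is obtained from
$\phi^\bone$ by giving spin $0$ to closed vertices, spin $c$ to infinite clusters, and
independent uniform non-zero spins to finite clusters. The BCP model has a unique
Gibbs measure if and only if $\theta(x)=0$ for all $x$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{inf1}]
Let $A$ be an increasing cylinder event, and let $\La$ contain its support. By the
Markov property and Theorem \ref{vertex}(a), $\phi^\bzero_\La(A)$ is non-decreasing in
$\La$ and $\phi^\bone_\La(A)$ is non-increasing. Such events determine weak
convergence, and stochastic inequalities pass to the limit.
\end{proof}

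\begin{proof}[Proof of Theorem \ref{inf2}]
(a) Let $\La\subseteq\La'$. Let $A$ be an increasing event for $X$ defined on $\La$, and
let $B$ be an event defined off $\La$. By the Markov property and Theorem
\ref{signed}(a),
\be\label{AB}
\nu^+_{\La'}(A\cap B)\le\nu^+_\La(A)\,\nu^+_{\La'}(B).
\ee
On taking $B$ to be the sure event, we see that $\nu^+_\La(A)$ is non-increasing in
$\La$. Hence $\nu^+=\lim_{\La\uparrow\GG}\nu^+_\La$ exists. It does not depend on the
exhaustion, and so is automorphism-invariant.

Let $\La'\uparrow\GG$ in \eqref{AB}. We obtain
$\nu^+(A\cap B)\le\nu^+_\La(A)\nu^+(B)$ for cylinder events $B$ defined off $\La$, and
thus for all events defined off $\La$. For a tail event $B$, let $\La\uparrow\GG$ to find
that $\nu^+(A\cap B)\le\nu^+(A)\nu^+(B)$. The same holds for the complement of $B$, so
$B$ is independent of every increasing cylinder event, and is therefore trivial. By
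(S1), $\phi^\bone_\La$ is the law of $(|X_i|)_i$ under $\nu^+_\La$, and (a) follows.

(b) Let $A_\La$ be the increasing event that $x$ is joined to $\pd\La$ by a path of
edges $e\in E$ with $X_e=+1$. By (S1), $\theta_\La(x)=\nu^+_\La(A_\La)$. For
$\La\subseteq\La'$, \eqref{AB} gives
\[
\theta_{\La'}(x)\le\nu^+_{\La'}(A_\La)\le\theta_\La(x).
\]
Thus $\theta_\La(x)$ decreases to some limit $\theta_\oo(x)$. A cluster that misses
$\pd\La'$ is positive with probability $\frac12$, whence
\be\label{gap}
\phi^\bone_{\La'}(x\lra\pd\La,\ x\nleftrightarrow\pd\La')
=2\bigl[\nu^+_{\La'}(A_\La)-\theta_{\La'}(x)\bigr]
\le2\bigl[\theta_\La(x)-\theta_\oo(x)\bigr].
\ee
The left side equals $\phi^\bone_{\La'}(x\lra\pd\La)-\theta_{\La'}(x)$. Let
$\La'\uparrow\GG$ and then $\La\uparrow\GG$, to obtain
$\phi^\bone(x\lra\oo)=\theta_\oo(x)$.

(c) Let $X$ be obtained from $\phi^\l_\La$ as in (S2), and let $X^+$ have law $\nu^+_\La$.
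By Theorem \ref{signed}(a), they may be coupled so that $X\le X^+$. By symmetry,
$\mathbb E X_i=0$ for every vertex or edge $i$. The coordinates are integers, so
\be\label{disagree}
\mathbb P(X_i\ne X_i^+)\le\mathbb E X_i^+-\mathbb E X_i\le\mathbb E X_i^+.
\ee
By (S1), $\mathbb E X^+_i$ is the probability that $i$ is open and belongs to the
boundary cluster. This is at most $\theta_\La(x)$ if $i=x$, or if $i$ is an edge
incident to $x$. Now sum over $i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf3}]
Let $U\subseteq V$ and $\La\subseteq\La'$. Sample from $\phi^\bone_{\La'}$, and colour as
in Section \ref{sec:def} to obtain $\pi^c_{\La'}$. Compare this with the rule that
gives spin $c$ to every cluster meeting $\pd\La$. By \eqref{gap}, the two resulting
laws on $U$ differ in total variation by at most
$2\sum_{x\in U}[\theta_\La(x)-\theta(x)]$. The second rule uses only the configuration
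on $\La$. On letting $\La'\uparrow\GG$ and then $\La\uparrow\GG$, we obtain the existence
and description of $\pi^c$.

Each $\pi^c$ is a Gibbs measure, since the interaction has finite range, and
$\pi^1(\s_x=1)-\pi^2(\s_x=1)=\theta(x)$. Uniqueness therefore implies that
$\theta\equiv0$.

Conversely, suppose $\theta\equiv0$, and let $\tau$ be arbitrary. We give the sign
$+1$ to all non-zero boundary spins, whatever their colours. That is, let
$\xi=(\l(\tau),\bzero)$, and let $X$ have law $\nu^\xi_\La(\,\cdot\mid D_\tau)$. Open
paths from the boundary consist of positive edges, so $D_\tau$ is a decreasing event
for $X$. By positive association and monotonicity in $\xi$,
\[
\nu^\xi_\La(\,\cdot\mid D_\tau)\lest\nu^\xi_\La\lest\nu^+_\La.
\]
The event $D_\tau$ depends only on $(\psi,\om)$. Hence the clusters that miss the
boundary still have fair signs, and $\mathbb E X_i\ge0$ for all $i$. Therefore
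\eqref{disagree} is valid, and \eqref{mix} holds with
$\phi^{\l(\tau)}_\La(\,\cdot\mid D_\tau)$ in place of $\phi^\l_\La$.

These conditional measures thus converge to $\phi^\bone$, uniformly in $\tau$. Since
$\phi^\bone$ has only finite clusters, the coupling of Section \ref{sec:def} shows that
$\pi^\tau_\La\to\pi^1$ uniformly in $\tau$. The Gibbs measure is therefore unique.
\end{proof}

\section{Staggered phases}\label{sec:stag}
We show next that the thresholds cannot be improved. Let $B_n$ be the region of $\Ld$
with vertex set $\{x:\sum_i|x_i|\le n\}$. A \emph{chessboard} is one of the two
configurations $\chi\in\{0,1\}^{\ZZ^d}$ in which neighbours always differ.

\begin{thm}\label{periodic}
Let $a,p\in(0,1)$ and $q>2+2/r$. There is a periodic graph on which there is no
percolation, and on which neither the free nor the wired limit exists. If $q$ is an
integer, the BCP model on this graph has more than one Gibbs measure.
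\end{thm}

\begin{thm}\label{lattice}
Let $d\ge2$. For every sufficiently large $q$, there is a non-empty open set of pairs
$(a,p)$ for which the following hold on $\Ld$. There is no percolation. Neither
$\Phi^\bzero_{B_n}$ nor $\Phi^\bone_{B_n}$ converges as $n\to\oo$. Along boxes, the two
chessboard boundary conditions produce distinct limit vertex-measures.
\end{thm}

The last statement shows that the generic uniqueness of \cite[Theorem 7.5]{GG} also
fails for large $q$.

\begin{thm}\label{tree}
Let $p\in(0,1)$ and $q>1+1/r$.

\noindent
{\rm(a)} For $a\in(0,1)$, there is a tree on which the free limit does not exist.

\noindent
{\rm(b)} If $q\le2+2/r$ and $0<a_1<a_2<1$, there is a graph that has percolation at
$a_1$ and no percolation at $a_2$.
\end{thm}

The proofs use a contour estimate for a slightly more general model. For
$\kappa,u>0$, replace $r$ by $\kappa$ and $v$ by $u$ in \eqref{drc}, and call $\al=qz$
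the \emph{activity}. We refer to the result as the $(\al,\kappa,u)$-model.

\begin{prop}\label{peierls}
There exists $\eps=\eps(d)>0$ with the following property. Let $q\ge1$ and
\be\label{small}
\al^{-1/(2d)}\le\eps,\qquad
\kappa\al^{1/(2d)}\bigl(1+uq^{-1/(2d)}\bigr)\le\eps.
\ee
Let $\La$ be a box containing $0$, or one of the $B_n$, and let $\chi$ be a chessboard.
Let $B=\{x\in\pd\La:\chi_x=1\}$, partitioned either into singletons or into a single
block. In the $(\al,\kappa,u)$-model with this boundary condition, the probability that
$\psi_0\ne\chi_0$ is at most $\frac13$.
\end{prop}

\begin{proof}
Extend $\psi$ by $\chi$ off $V$. Let $F(\psi)$ be the set of edges whose endvertices
have equal states. This is the edge-boundary of $\{x:\psi_x\ne\chi_x\}$, and
$E_\psi\subseteq F(\psi)\subseteq E$. Call two edges close if they have endvertices
within graph distance $3$ of each other. The components of $F(\psi)$ under this
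relation are the \emph{contours}.

Each plaquette contains an even number of edges of $F(\psi)$, all in the same contour.
Hence each contour $\g$ is the edge-boundary of a unique finite set $I(\g)$. Every
vertex outside $V$ is joined to infinity by a path avoiding $E$, so
$I(\g)\subseteq V$. Moreover,
\be\label{mod2}
\psi=\chi+\sum_\g1_{I(\g)}\pmod2.
\ee

For $H\subseteq E$, let $\rk(H)$ be the number of edges in a spanning forest of $H$,
after the blocks of $B$ have been identified. Then $q^{k(\om)}$ is a constant multiple
of $q^{|V_\psi|-\rk(H)}$, where $H$ is the set of open edges. Different contours share
no vertex except possibly the single wired point, so $\rk$ is additive over contours.
Distribute the activity of each vertex of $V$ equally among its $2d$ edges, and divide
the weight of every edge by $\al^{1/(2d)}$. We find that the probability of $\psi$ is
proportional to $\prod_\g\zeta(\g,\psi)$, where
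\[
\zeta(\g,\psi)=\bigl(\al^{-1/(2d)}\bigr)^{|\g\sm E_\psi|}
\bigl(\kappa\al^{1/(2d)}\bigr)^{|\g\cap E_\psi|}
\sum_{H\subseteq\g\cap E_\psi}u^{|H|}q^{-\rk(H)}.
\]
Choose a root in each component of $H$, taking the wired point where possible. There
are $\rk(H)$ other vertices, each of degree at most $2d$, and every edge of $H$ meets
one of them. Thus $\rk(H)\ge|H|/(2d)$. By \eqref{small},
$\zeta(\g,\psi)\le\eps^{|\g|}$.

Fix $\g$, and let $\psi$ have $\g$ as a contour. For any other contour $\g'$, the
function $1_{I(\g)}$ is constant on the set of vertices within distance $3$ of $\g'$.
Call $\g'$ \emph{inner} if this constant is $1$, and \emph{outer} otherwise. Following
\cite{Dob}, we erase $\g$ and shift the inner contours:
\[
\psi'=\chi+\sum_{\g'\text{ outer}}1_{I(\g')}+\sum_{\g'\text{ inner}}1_{I(\g')+e_1}\pmod2.
\]
The outer contours and the shifted inner contours are pairwise vertex-disjoint, and
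their union is $F(\psi')$. The shifted contours have all their endvertices in $I(\g)$,
while the outer contours have none there. Hence $F(\psi')\subseteq E$, so that
$\psi'=\chi$ off $V$, and $\psi$ can be recovered from $\g$ and $\psi'$.

If $x$ is an endvertex of a contour, then no other contour contains an edge incident to
$x$. By \eqref{mod2}, it follows that $\psi'_x=\psi_x$ for endvertices $x$ of outer
contours. Likewise $\psi'_{x+e_1}=\psi_x$ for endvertices $x$ of inner contours, since
the change of parity in $\chi$ cancels the erased term $1_{I(\g)}(x)=1$. Inner contours
do not meet $\pd\La$, either before or after the shift. All contours other than $\g$
therefore keep their weights, and the probability of $\psi$ equals $\zeta(\g,\psi)$
times that of $\psi'$. We deduce that $\g$ is a contour with probability at most
$\eps^{|\g|}$.

If $\psi_0\ne\chi_0$, then $0\in I(\g)$ for some contour $\g$. Such a contour crosses
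both halves of the first coordinate axis, and so has an edge within distance $4|\g|$ of
the origin. The number of possibilities with $|\g|=m$ is thus at most $C^m$, for some
$C=C(d)$. Choose $\eps$ so that $\sum_{m\ge1}(C\eps)^m\le\frac13$.
\end{proof}

All vertices of $\pd B_n$ have the same parity. Each of $\bzero$ and $\bone$ is
therefore a chessboard boundary condition on $B_n$, and the chessboard in question
alternates with $n$. Under \eqref{small}, and for either of these boundary conditions,
\be\label{alternate}
\mathbb P(\psi_0=1)\text{ is alternately at least $\tfrac23$ and at most $\tfrac13$, as
$n$ increases.}
\ee

\begin{proof}[Proof of Theorem \ref{lattice}]
Fix $p$ such that $2\sqrt r<\eps$. The critical point $\pc(q)$ of the undiluted
random-cluster model on $\Ld$ tends to $1$ as $q\to\oo$; see \cite{LMMRS} or
\cite[Section 7.5]{G-RC}. Take $q$ so large that $vq^{-1/(2d)}<1$ and $p<\pc(q)$, and
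choose $a$ such that $qz=r^{-d}$. Then \eqref{small} holds strictly with $\kappa=r$ and
$u=v$. It therefore holds on a neighbourhood of $(a,p)$, on which we may assume also
that the edge-parameter is less than $\pc(q)$.

Given $\psi$, the law of $\om$ is dominated by the wired random-cluster measure on all
of $\La$, so there is no percolation. The other claims follow from Proposition
\ref{peierls} and \eqref{alternate}.
\end{proof}

For the remainder of this section, $q>1+1/r$. Write
\[
\al=qz,\qquad t=\frac{rv}q,\qquad f=f_q(1)=r+t<1.
\]
Suppose a finite graph is attached to the rest of $\GG$ at a single vertex $x$. Summing
over its states multiplies the activity of $x$ by a constant, and has no other effect.
We use two such pendant graphs: a \emph{leaf}, and an \emph{$N$-clique}, which is a
complete graph on $N$ new vertices, all of them joined to $x$.

\begin{lem}\label{pendant}
A leaf multiplies the activity by $\ell(a)=(1+f\al)/(1+\al)$, which is less than $1$
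and strictly decreasing in $a$. An $N$-clique multiplies it by a factor
$c_N(a)\le r^{-N}$, and $\limsup_{N\to\oo}N^{-1}\log c_N(a)=\log(1/r)$.
\end{lem}

\begin{proof}
The leaf has total weight $1+\al$ if $x$ is closed, and $1+zr(q+v)=1+f\al$ if $x$ is
open. Let $Z_N$ be the sum of the weights \eqref{drc} on the complete graph with $N$
vertices and no boundary. Then $Z_{N+1}=Z_N(1+\al c_N)$. The quantity $\al c_N$ is an
average of the odds \eqref{odds}, so $c_N\le r^{-N}$ by Lemma \ref{ratio}(i). On keeping
only the terms in which every vertex is open,
\[
Z_N\ge z^N\bigl(r(1+v)\bigr)^{N(N-1)/2}=z^Nr^{-N(N-1)/2}.
\]
This would be false for large $N$ if the limit superior were less than $\log(1/r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{periodic}]
We shall decorate $\Ld$, for any fixed $d\ge2$, in such a way that the induced model on
$\Ld$ satisfies \eqref{small}. The hypothesis on $q$ enters through the identity
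\[
1-f-t=\frac{1-r}q\Bigl(q-2-\frac2r\Bigr)>0.
\]
It says that an edge transmits occupancy, with strength $1-f$, more strongly than it
transmits connectivity, with strength $t$. Paths in series magnify this difference.

Consider a path with two terminals and an even number $L\ge2$ of interior vertices.
Attach the same number of leaves to each interior vertex, so many that the resulting
activity $\al_1$ satisfies
\be\label{alone}
t(1+\al_1)^2<1-f.
\ee
Sum over the interior, omitting the factors $z$ of the terminals and the factors $q$ of
their clusters. If the terminals have states $i,j$, not both $1$, call the total weight
$W_{ij}$. If both are open, let $W^{\mathrm c}$ be the weight of the configurations that
connect them, and $W^{\mathrm d}$ that of the others. Set
$W_{11}=W^{\mathrm d}+W^{\mathrm c}/q$. In a forest, the number of clusters is the number
of open vertices minus the number of open edges. Therefore,
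\[
W^{\mathrm c}=q\al_1^Lt^{L+1},\qquad
W=T(DT)^L,\quad\text{where }\
T=\begin{pmatrix}1&1\\1&f\end{pmatrix},\ \
D=\begin{pmatrix}1&0\\0&\al_1\end{pmatrix}.
\]
Up to a constant factor, the path acts as a single edge with parameters
\[
\kappa_1=\frac{W^{\mathrm d}W_{00}}{W_{01}^2},\qquad u_1=\frac{W^{\mathrm c}}{W^{\mathrm d}},
\]
which also multiplies the activity of each terminal by $W_{01}/W_{00}$.

Now $W^{\mathrm d}\ge1$ and $W_{01}\le(1+\al_1)^L$. Also
$\det W=-(1-f)^{L+1}\al_1^L$, since $L$ is even. Hence
\[
\kappa_1\le1+\frac{\det W}{W_{01}^2}\le1-\eta_L,\qquad\text{where }\
\eta_L=\frac{(1-f)^{L+1}\al_1^L}{(1+\al_1)^{2L}}\in(0,1).
\]
Furthermore, by \eqref{alone},
\[
\frac{u_1}{\eta_L}\le\frac{qt}{1-f}\left(\frac{t(1+\al_1)^2}{1-f}\right)^L\to0
\qquad\text{as }L\to\oo.
\]

Choose $J$ such that $\max\{2,\ell(a)^{-1/(2d)}\}e^{-J/2}\le\eps$. Replace each edge of
$\Ld$ by $N=\lceil J/\eta_L\rceil$ such paths in parallel. Together these act as one
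edge with $\kappa=\kappa_1^N\le e^{-J}$ and $u=(1+u_1)^N-1$. Since
$Nu_1\le(J+1)u_1/\eta_L$, we may fix $L$ so that $u\le1/(4d)$.

Finally, we adjust the activity of the original vertices. By Lemma \ref{pendant}, some
clique has factor greater than $1$. Attach copies of it to each original vertex until
the activity exceeds $e^{dJ}$, and then attach leaves until the activity $\al^*$ lies in
$(\ell(a)e^{dJ},e^{dJ}]$. Call the resulting periodic graph $\GG$. By the choice of $J$,
the triple $(\al^*,\kappa,u)$ satisfies \eqref{small}.

Let $\La_n$ be the region of $\GG$ made up of the vertices of $B_n$ and the decorations
of the vertices and edges of $B_n$. Then $\La_n\uparrow\GG$ and $\pd\La_n=\pd B_n$. For
any $\l$, the measure $\phi^\l_{\La_n}$ induces the $(\al^*,\kappa,u)$-model on $B_n$ with
boundary condition $\l$. By \eqref{alternate}, neither $\phi^\bzero_{\La_n}$ nor
$\phi^\bone_{\La_n}$ converges. For integer $q$, accumulation points of $\pi^0_{\La_n}$
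along even $n$ and along odd $n$ are distinct Gibbs measures.

Whatever the boundary condition, the induced open edges are dominated by a product
measure with density $u/(1+u)\le1/(4d)$. By counting paths,
$\sup_\l\phi^\l_{\La_n}(x\lra\pd\La_n)\to0$ for every vertex $x$ of $\GG$. The Markov
property now shows that there is no percolation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
(a) On a forest, $\Phi^\bzero_\La(\psi)\propto\al^{|V_\psi|}f^{|E_\psi|}$. Consider the
rooted $m$-ary tree. Let $o_n$ be the odds that the root is open, under the free measure
on generations $0,1,\dots,n$. Then
\[
o_0=\al,\qquad o_{n+1}=\al\left(\frac{1+fo_n}{1+o_n}\right)^m.
\]
Let $g=(2+f\al)/(2+\al)<1$. Choose $m$ so large that $g^m<\frac12$ and
$(1+\al g^m)^{-m}\ge\frac12$. If $o_n\ge\al/2$ then $o_{n+1}\le\al g^m$, and if
$o_n\le\al g^m$ then $o_{n+1}\ge\al/2$. Therefore $o_n$ does not converge.

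(b) Let $h_i=-\log\ell(a_i)$, so that $0<h_1<h_2$. By Lemma \ref{pendant}, there exist
positive integers $N$, $j$, $k$ such that
\[
\frac{\log c_N(a_1)}{h_1}>\frac jk>\frac{N\log(1/r)}{h_2}\ge\frac{\log c_N(a_2)}{h_2}.
\]
Thus $j$ leaves and $k$ copies of the $N$-clique multiply the activity by a factor
greater than $1$ at $a_1$, and less than $1$ at $a_2$. Take the $m$-ary tree with
$mv/(v+q)>2$, and attach this collection $M$ times to each vertex. By \eqref{odds} and
Lemma \ref{ratio}(i), for large $M$ the conditional odds that a vertex of the tree is
open are at least $1$ at $a_1$, and at most $1/(2m)$ at $a_2$.

Consider the wired measure on the first $n$ generations and their pendant graphs. At
$a_1$, it dominates independent percolation on the tree with site density $\frac12$ and
bond density $v/(v+q)$, which is supercritical. At $a_2$, the open vertices of the tree
are dominated by site percolation with density $1/(2m)$, which is subcritical. By
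Theorem \ref{inf2}(b), it suffices to consider this one exhaustion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (a) follows from Theorems \ref{inf1} and \ref{tree}(a). In part (b), existence
follows from Theorem \ref{inf1} when $q\le2$, and from Theorem \ref{inf2}(a) when
$2\le q\le2+2/r$. The converse is Theorem \ref{periodic}. Part (c) follows from
Theorems \ref{inf2}(b), \ref{inf3}, and \ref{periodic}.
\end{proof}

\section{The phase diagram}\label{sec:phase}
We close with two consequences for lattices. As before, $\pc(q)$ denotes the critical
point of the undiluted random-cluster model. The first says that, when $q\le4$, no
amount of dilution can produce a staggered phase above the Potts critical temperature.
This is in contrast to Theorem \ref{lattice}.

\begin{thm}\label{phase}
{\rm(a)} Let $q\in[2,4]$ or, more generally, assume \eqref{W}. If $p<\pc(q)$ on $\Ld$,
then all boundary conditions give the same limit. There exists $c>0$ such that, for every
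cylinder event $A$,
\[
\sup_\l\bigl|\phi^\l_{[-n,n]^d}(A)-\phi^\bone(A)\bigr|=O(e^{-cn}).
\]

\noindent
{\rm(b)} Consider the square lattice with $2\le q\le\frac12(3+\sqrt5)$, or the hexagonal
lattice with $2\le q\le3$. The free and wired limits exist for all $a,p\in(0,1)$, and
$\theta(x)$ is non-decreasing in $a$ and $p$.
\end{thm}

\begin{proof}
By conditioning on $\psi$, $\theta_\La(x)$ is at most the probability that
$x\lra\pd\La$ in the undiluted wired model. If $p<\pc(q)$, this decays exponentially in
the distance from $x$ to $\pd\La$, by \cite{DRT}. Part (a) follows from \eqref{mix},
since $\phi^\bone(A)$ is a limit of averages of the $\phi^\l_\La(A)$.

For (b), note that $q\le1+1/r$ is equivalent to $v\ge q(q-2)$. By \cite{BD}, the
critical value of $v$ is $\vc=\sqrt q$ on the square lattice, and is the positive root
of $\vc^3=3q\vc+q^2$ on the hexagonal lattice. In the latter case $\vc>\sqrt{3q}$. In
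both cases, $\vc\ge q(q-2)$ for the stated values of $q$. Thus Theorems \ref{vertex}(a)
and \ref{inf1} apply when $p\ge\pc(q)$. When $p<\pc(q)$, we have $\theta\equiv0$, and
Theorem \ref{inf2}(c) applies.
\end{proof}

In particular, the three-state BCP model on the hexagonal lattice has a monotonic
ordered region, outside which its Gibbs measure is unique.

Theorem \ref{main} is exact over the class of all graphs, and Theorems \ref{vertex} and
\ref{signed} are exact on $\Ld$. The infinite-volume picture on $\Ld$ itself remains
incomplete. For $q>1+1/r$, we do not know in general whether the free limit exists in the
presence of percolation, or whether $\theta$ is monotonic in $a$ and $p$. By Theorem
\ref{tree}, positive answers would have to use the structure of the lattice. Nor have we
identified the infimum of the values of $q$ for which the wired limit fails on $\Ld$ for
some $(a,p)$. Our results show only that it is finite and at least $4$. Finally, the
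failure of the free and wired limits in Theorem \ref{lattice} is proved along the regions
$B_n$, and not along boxes.

\end{document}
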